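\documentclass[onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\T}{\mathscr{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\g}{\mathbf{g}}

\begin{document}
\allowdisplaybreaks

\title{Optimal Universal Guarantees for Online Power Control\\
with Arbitrary Energy Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online power control for an energy harvesting transmitter with a
finite battery, making no assumption on the energy arrivals. For every battery
size and channel gain we determine the best multiplicative factor and the best
additive gap that an online policy can guarantee relative to the optimal offline
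throughput, and we give explicit policies that attain them on every arrival
sequence and at every horizon. The factor always exceeds $0.6022$, and its
infimum is $0.6022\ldots$. The gap grows doubly logarithmically with the battery
size. Neither can be improved even for stationary ergodic arrivals of known
distribution. We also show that a single policy, with no statistical knowledge,
keeps both guarantees in the long run and achieves exactly the optimal online
throughput of every stationary arrival process. For i.i.d.\ arrivals it achieves
at least $0.6618\ldots$ of the AWGN capacity at the mean harvested power. This
constant is the best possible, and it replaces the factor $1/2$ of Shaviv and
\"Ozg\"ur.
\end{abstract}

\section{Introduction}

A transmitter that lives on harvested energy has to decide, slot by slot, how
much of its battery to spend. The rate is concave in the power, so energy should
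be spread over time, but whatever is held back may be lost when the next arrival
overfills the battery. If all arrivals are known in advance, the best allocation
is well understood~\cite{YangUlukus,TutuncuogluYener}. If they are revealed
causally, the best allocation depends on their statistics and is rarely
available in closed form.

Shaviv and \"Ozg\"ur~\cite{SO} showed that for i.i.d.\ arrivals it is nearly
enough to know the mean $\mu$ of the arrivals, clipped at the battery size
$\bar B$. Their fixed fraction policy comes within $1/(2\ln2)\approx0.72$ bits,
and within a factor $1/2$, of the upper bound $\frac12\log(1+\gamma\mu)$, where
$\gamma$ is the channel gain. This was extended to other
utilities~\cite{Arafa} and to block i.i.d.\ arrivals~\cite{SOblock}. Yang and
Chen~\cite{YangChen} found the policy with the best worst-case throughput among
i.i.d.\ arrivals of a given mean, and raised the factor to $1-1/e$. Garmaroudi
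et al.~\cite{Linear} obtained, with the help of numerical verification, a factor
of about $0.6530$ for linear policies. The monograph~\cite{Monograph} surveys
this work. All of these guarantees need independence between slots or blocks,
and some knowledge of the distribution.

For arbitrary arrivals the natural benchmark is the offline optimum.
G\'omez-Vilardeb\`o and G\"und\"uz~\cite{GVG} introduced the competitive rate
gap for energy harvesting, and bounded it in their model by the logarithm of the
number of slots. Competitive analysis has also been applied to the time needed
to deliver a given number of bits, where a finite battery makes the ratio
unbounded~\cite{Satpathi}, to varying channels without
recharging~\cite{Buchbinder}, and to general allocation problems with
replenishable budgets~\cite{Replenish}. Asgari and Neely~\cite{AsgariNeely}
bound the regret against a class of linear policies in a leaky storage model.
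As far as we know, the best guarantees against the offline throughput with a
finite battery have not been determined before.

Our main result determines them, for every value of $B=\gamma\bar B$. We give an
explicit online policy that achieves a fraction $\alpha(B)$ of the offline
throughput, and another that achieves it within a gap $G(B)$. The guarantees
hold for every arrival sequence and every horizon, and no online policy has
better constants. Each constant is the root of a scalar equation. The factor
satisfies
\[
\inf_{B>0}\alpha(B)=\alpha^\star=0.6022\ldots,\qquad\text{where}\qquad
\alpha^\star\int_0^1(1-u)^{-\alpha^\star}e^{-\alpha^\star u}\,du=1,
\]
and the gap, in bits per channel use, is
$\frac12\log\big(\ln(\gamma\bar B)/e\big)+o(1)$ for large batteries. Thus a
universal multiplicative guarantee survives the removal of all statistical
assumptions, while a universal additive guarantee narrowly fails.

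We then return to random arrivals. One policy, which knows nothing about the
distribution, keeps both guarantees in the long run and achieves the optimal
online throughput of every stationary process with no gap at all. For i.i.d.\
arrivals it achieves at least $0.6618\ldots$ of $\frac12\log(1+\gamma\mu)$, which
no policy can improve. The two factors $0.6022$ and $0.6618$ refer to different
benchmarks and should not be compared with each other.

Several ideas are borrowed. Solving the case of full recharges first, and then
proving that it is the worst case, is the plan of~\cite{SO}. Spending in each
slot just enough to maintain a target ratio is the CR-Pursuit principle of Lin
et al.~\cite{Pursuit}, which also appears in~\cite{Balseiro}; in those papers
the budget is never replenished. Our main task is to prove that such a policy
never overdraws a finite battery under partial recharges, even at the critical
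values of the constants. The policy for stationary arrivals adapts standard
methods of universal prediction~\cite{CBL,Gyorfi,Merhav}, and the constant
$0.6618\ldots$ comes from a short calculation on top of the theorem of Yang and
Chen.

\section{System Model}
\label{sec:model}

We use the model of~\cite{SO}. Time is slotted, the battery has capacity
$\bar B$, and spending energy $g$ in a slot yields $\frac12\log(1+\gamma g)$
bits, where $\log$ is to base $2$. To simplify the formulas we measure energy in
units of $1/\gamma$ and rate in units of $1/(2\ln2)$ bits. The battery size and
the rate then become
\[
B=\gamma\bar B,\qquad r(g)=\ln(1+g).
\]
Note that $r$ is increasing, concave and $1$-Lipschitz. We write
$x^+=\max\{x,0\}$.

Let $E_t$ be the energy arriving in slot $t$. Anything above $B$ is lost on
arrival, so we take $E_t\in[0,B]$. An allocation $g_1,g_2,\ldots$ is
\emph{feasible} if the battery levels
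\begin{equation}\label{eq:battery}
b_1=B,\qquad b_{t+1}=\min\{b_t-g_t+E_{t+1},B\}
\end{equation}
satisfy $0\le g_t\le b_t$ for all $t$. An \emph{online policy} $\g$ chooses
$g_t$ as a Borel function of $E_1,\ldots,E_t$. It is \emph{admissible} if its
allocation is feasible for every arrival sequence. For a given sequence let
\[
R_n(\g)=\frac1n\sum_{t=1}^n r(g_t),\qquad
R_n^{\off}=\max_{a\text{ feasible}}\ \frac1n\sum_{t=1}^n r(a_t).
\]
When the arrivals are random, let $\T_n(\g)=\E[R_n(\g)]$ and
\[
\Theta=\sup_{\g\text{ admissible}}\liminf_{n\to\infty}\T_n(\g),\qquad
\Theta^{\off}=\liminf_{n\to\infty}\E[R_n^{\off}].
\]
The policies in this supremum may depend on the distribution of the arrivals.

\section{Preliminary Discussion}
\label{sec:prelim}

For i.i.d.\ arrivals of mean $\mu$, the bound $\Theta\le r(\mu)$ is tight up to
constants~\cite{SO}. Without independence it is not. If $E_t=B$ for a fraction
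$p$ of the time, in very long runs, and $E_t=0$ otherwise, then even the offline
throughput is close to $p\,r(B)$, which can be an arbitrarily small fraction of
$r(pB)$. This is why we compare with $R_n^{\off}$.

We will use two elementary facts. First, unrolling~\eqref{eq:battery} shows that
a non-negative allocation is feasible if and only if
\begin{equation}\label{eq:window}
\sum_{\tau=s}^t g_\tau\le B+\sum_{\tau=s+1}^t E_\tau
\qquad\text{for all }s\le t.
\end{equation}
In particular, feasible allocations form a convex set. Replacing a randomized
policy by its mean therefore keeps it admissible and does not lower its expected
throughput, so we consider only deterministic policies.

Second, the best way to serve a sequence of targets is to serve them greedily.

\begin{lemma}\label{lem:greedy}
Let $h_s,\ldots,h_n\ge0$, and let $g_t=\min\{h_t,b_t\}$ starting from battery
level $b_s$. Let $a_s,\ldots,a_n$ be feasible for the same arrivals starting
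from level $b_s'\le B$. Then
\begin{equation}\label{eq:greedy}
\sum_{t=s}^n\min\{a_t,h_t\}\le\sum_{t=s}^n g_t+(b_s'-b_s)^+,
\end{equation}
and consequently
\begin{equation}\label{eq:greedy-rate}
\sum_{t=s}^n r(g_t)\ge\sum_{t=s}^n r(a_t)-\sum_{t=s}^n|h_t-a_t|-B.
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{eq:greedy} we may assume $a_t\le h_t$, since lowering an allocation
keeps it feasible. Let $b'_t$ be the battery levels under $a$, and let
$d_t=b_t'-b_t$. The map $b\mapsto\min\{b+E_{t+1},B\}$ is non-decreasing and
$1$-Lipschitz, so $d_{t+1}^+\le(d_t-a_t+g_t)^+$. If $a_t\le g_t$, the right side
is at most $d_t^+-a_t+g_t$. If $a_t>g_t$, then $g_t=b_t$ and
$d_t-a_t+g_t=b_t'-a_t\ge0$, so the same bound holds. Summing
$a_t-g_t\le d_t^+-d_{t+1}^+$ gives~\eqref{eq:greedy}.

For general $a$, \eqref{eq:greedy} gives
$\sum(h_t-g_t)\le\sum(h_t-a_t)^++B$. Combine this with
$r(g_t)\ge r(a_t)-(a_t-h_t)^+-(h_t-g_t)$ to obtain~\eqref{eq:greedy-rate}.
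\end{proof}

\section{Full Recharges}
\label{sec:full}

Suppose first that every arrival is $0$ or $B$. If $k$ slots pass from one
recharge to the next, the offline transmitter earns $k\,r(B/k)$ in them. The
$k$th slot after a recharge therefore adds
\[
\delta_1=r(B),\qquad
\delta_k=k\,r\Big(\frac Bk\Big)-(k-1)\,r\Big(\frac B{k-1}\Big),\quad k\ge2,
\]
to the offline total. Let
\[
\phi(y)=r(y)-y\,r'(y)=\ln(1+y)-\frac y{1+y},\qquad \phi_k=\phi(B/k).
\]
The function $\phi$ is increasing, and $\phi(B/v)$ is the derivative of
$v\,r(B/v)$ with respect to $v$. Hence
\begin{equation}\label{eq:delta}
\delta_k=\int_{k-1}^k\phi(B/v)\,dv,\qquad
\delta_1>\phi_1>\delta_2>\phi_2>\cdots>0,\qquad
\sum_{k=1}^\infty\delta_k=B.
\end{equation}

An online transmitter does not know when the next recharge will come. It can
keep a fraction $\alpha$ of the offline total by earning $\alpha\delta_k$ in the
$k$th slot, and it can stay within a gap $G$ by earning $(\delta_k-G)^+$. Either
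plan has to be paid for with one battery. We therefore define $\alpha(B)$ and
$G(B)$ by
\begin{equation}\label{eq:constants}
\sum_{k=1}^\infty\big(e^{\alpha(B)\delta_k}-1\big)=B,\qquad
\sum_{k=1}^\infty\big(e^{\delta_k-G(B)}-1\big)^+=B.
\end{equation}
Both sums are continuous in the unknown, and strictly monotone while positive.
Since $e^{\delta_1}-1=B$, they exceed $B$ at $\alpha=1$ and at $G=0$,
respectively. They are below $B$ at $\alpha=0$ and at $G=\delta_2$. So the roots
are unique, and
\[
0<\alpha(B)<1,\qquad 0<G(B)<\delta_2.
\]

\begin{proposition}\label{prop:constants}
Let $\alpha^\star=0.6022\ldots$ be the root in $(0,1)$ of
$\alpha\int_0^1(1-u)^{-\alpha}e^{-\alpha u}\,du=1$. For every $B>0$,
\[
\alpha(B)>\alpha^\star>\tfrac35,\qquad G(B)\le\ln\big(1+\ln(1+B)\big).
\]
As $B\to\infty$, we have $\alpha(B)\to\alpha^\star$ and
$G(B)=\ln\ln B-1+o(1)$.
\end{proposition}

The proof is in Appendix~\ref{app:constants}. The next proposition, proved in
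Appendix~\ref{app:converse}, shows that these two plans cannot be beaten, even
in the long run and with full knowledge of the statistics.

\begin{proposition}\label{prop:converse}
Fix $B>0$. For every $\epsilon>0$ there is a stationary ergodic process with
values in $\{0,B\}$ for which $\Theta^{\off}>0$ and
$\Theta\le(\alpha(B)+\epsilon)\Theta^{\off}$. There is also such a process for
which $\Theta\le\Theta^{\off}-G(B)$.
\end{proposition}

\section{Optimal Guarantees for Arbitrary Energy Arrivals}
\label{sec:general}

To handle partial recharges we need a substitute for $\delta_k$. For each
$z\ge0$, let the transmitter simulate the policy that tries to spend the
constant amount $z$:
\[
u_t(z)=\min\{z,b_t(z)\},\qquad b_1(z)=B,\qquad
b_{t+1}(z)=\min\{b_t(z)-u_t(z)+E_{t+1},B\}.
\]
Define the \emph{marginal rate} of slot $t$ as the average
\begin{equation}\label{eq:rho}
\rho_t=\int_0^\infty u_t(z)\,\nu(dz),\qquad \nu(dz)=\frac{dz}{(1+z)^2}.
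\end{equation}
It depends only on the arrivals up to time $t$. The function $b_t(\cdot)$ is
non-increasing and piecewise linear, and gains at most two breakpoints per slot,
so~\eqref{eq:rho} is a finite sum of elementary terms. Under full recharges,
$\rho_t=\delta_k$ in the $k$th slot after a recharge.

\paragraph*{The Marginal Rate Policies}
The policies $\g^\times$ and $\g^+$ are defined by
\[
g_t^\times=e^{\alpha(B)\rho_t}-1,\qquad
g_t^+=\big(e^{\rho_t-G(B)}-1\big)^+.
\]
They use neither the horizon nor any statistics. It is not evident that they are
admissible, and proving this takes up most of Section~\ref{sec:proofs}.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
For every $B>0$ the policies $\g^\times$ and $\g^+$ are admissible. For every
arrival sequence and every $n\ge1$,
\[
R_n(\g^\times)\ge\alpha(B)\,R_n^{\off},\qquad
R_n(\g^+)\ge R_n^{\off}-G(B).
\]
Both constants are optimal for every $B$, even asymptotically. If an admissible
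policy satisfies $\liminf_n(R_n(\g)-\alpha R_n^{\off})\ge0$ on every sequence,
then $\alpha\le\alpha(B)$. If it satisfies
$\liminf_n(R_n(\g)-R_n^{\off})\ge-G$ on every sequence, then $G\ge G(B)$.
\end{theorem}

Taking expectations and using Proposition~\ref{prop:converse}, we obtain the
exact worst-case cost of not knowing the future.

\begin{corollary}\label{cor:price}
For every $B>0$, over all arrival processes with $\Theta^{\off}>0$,
\[
\inf\frac{\Theta}{\Theta^{\off}}=\alpha(B),\qquad
\max\big(\Theta^{\off}-\Theta\big)=G(B).
\]
The same holds if only stationary ergodic processes are allowed.
\end{corollary}

In the original units, a causal transmitter can always secure more than $60\%$
of the offline throughput. It can also keep its loss below
$\frac12\log(1+\ln(1+\gamma\bar B))$ bits per channel use. Since
$G(B)\to\infty$, a constant gap such as the $0.72$ bits of~\cite{SO} is
impossible for general stationary ergodic arrivals when the benchmark is the
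offline optimum.

\subsection{Stationary and i.i.d.\ Energy Arrivals}

The two policies above are designed for the worst case. In the long run,
protection against the worst case costs nothing on stationary arrivals.

\begin{theorem}\label{thm:universal}
For every $B>0$ there is an admissible policy $\g^\circ$, depending only on $B$,
with the following properties.
\begin{enumerate}
\item There are numbers $\epsilon_n\to0$, depending only on $B$, such that on
every arrival sequence
\[
R_n(\g^\circ)\ge\max\big\{\alpha(B)R_n^{\off},\ R_n^{\off}-G(B)\big\}-\epsilon_n.
\]
\item For every stationary arrival process,
$\liminf_{n\to\infty}\T_n(\g^\circ)=\Theta$.
\end{enumerate}
\end{theorem}

Unlike the marginal rate policies, $\g^\circ$ is not meant to be practical, and
we claim no rate of convergence in the second part. It does give the sharp form
of~\cite[Theorem~2]{SO}, without knowledge of the mean.

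\begin{theorem}\label{thm:iid}
Let the arrivals be i.i.d.\ with mean $\mu>0$, and let $T>0$ solve
$e^T-1-T=\mu$. Then
\begin{equation}\label{eq:iid}
\liminf_{n\to\infty}\T_n(\g^\circ)=\Theta\ge T-1+e^{-T}
\ge\max\{\beta^\star r(\mu),\ r(\mu)-1\},
\end{equation}
where
\[
\beta^\star=\inf_{T>0}\frac{T-1+e^{-T}}{\ln(e^T-T)}=0.6618\ldots.
\]
For each $\mu$, the infimum of $\Theta$ over all battery sizes and all i.i.d.\
arrivals of mean $\mu$ equals $T-1+e^{-T}$. Hence no policy can improve either
of the constants $\beta^\star$ and $1$.
\end{theorem}

The additive constant $1$ is the $0.72$ bits of~\cite{SO} in our units. The proof
is in Appendix~\ref{app:iid}. It shows that the policy of~\cite{YangChen}, which
uses the mean, also attains the factor $\beta^\star$.

\section{Lower Bounding the Throughput Achieved by the Proposed Policies}
\label{sec:proofs}

We first show that the marginal rates dominate the offline throughput. We then
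prove admissibility, which gives Theorem~\ref{thm:main}, and finally construct
$\g^\circ$. Throughout we use the identities
\begin{equation}\label{eq:nu}
r(x)=\int_0^\infty\min\{x,z\}\,\nu(dz),\qquad
\phi(y)=\int_0^y z\,\nu(dz),\qquad
r'(y)=\nu\big((y,\infty)\big).
\end{equation}

\subsection{An Upper Bound on the Offline Throughput}

Let $a$ be any feasible allocation. By~\eqref{eq:greedy} with $h_t=z$, we have
$\sum_{t\le n}\min\{a_t,z\}\le\sum_{t\le n}u_t(z)$ for every $z$. Integrating
against $\nu$ gives
\begin{equation}\label{eq:offline}
R_n^{\off}\le\frac1n\sum_{t=1}^n\rho_t.
\end{equation}

\subsection{Admissibility and Optimality: Proof of Theorem~\ref{thm:main}}

We treat both policies together. Let $(\alpha,G)$ be either $(\alpha(B),0)$ or
$(1,G(B))$, and put $\psi(\rho)=(e^{\alpha\rho-G}-1)^+$, so that the policy
spends $\psi(\rho_t)$. For $\rho\ge0$,
\[
\psi(\rho)=\int_{[0,\infty)}(\rho-\theta)^+\,\sigma(d\theta),
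\]
where $\sigma$ has an atom of mass $\alpha$ at $G/\alpha$ and density
$\alpha^2e^{\alpha\theta-G}$ on $(G/\alpha,\infty)$. In both cases
$G/\alpha<\delta_2$ and $\frac35<\alpha\le1$. Let
\[
A=\sigma([0,\delta_2])=\psi'(\delta_2)=\alpha e^{\alpha\delta_2-G}.
\]

Fix an arrival sequence and a window of slots $W=\{s,\ldots,t\}$. Put $x_s=B$,
put $x_\tau=E_\tau$ for $s<\tau\le t$, and let $S=\sum_{\tau\in W}x_\tau$.
By~\eqref{eq:window} we must show that $\sum_{\tau\in W}\psi(\rho_\tau)\le S$.
Define
\[
N(\theta)=\sum_{\tau\in W}(\rho_\tau-\theta)^+,\qquad
H(\theta)=\sum_{k=1}^\infty(\delta_k-\theta)^+,\qquad
D(\theta)=N(\theta)-\frac SB\,H(\theta).
\]
Thus $D$ compares the window with $S/B$ isolated full recharges.
By~\eqref{eq:constants} we have $\int H\,d\sigma=B$, so our goal is
\begin{equation}\label{eq:goal}
\sum_{\tau\in W}\psi(\rho_\tau)-S=\int D\,d\sigma\le0.
\end{equation}

The function $D$ can be positive below $\delta_2$, because partial recharges
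allow power levels that are not of the form $B/k$. We will show that this excess
is outweighed by a deficit above $\delta_2$. Both are measured by
\[
\Xi=\sum_{\tau\in W}\xi(x_\tau),\qquad
\xi(x)=(B-x)\min\Big\{\frac xB,\frac12\Big\},
\]
which vanishes when all arrivals are $0$ or $B$.

Let $\kappa:[0,\delta_2]\to[0,1]$ satisfy $\kappa(0)=0$, $\kappa(\delta_k)=1$
and $\kappa(\phi_k)=0$ for $k\ge2$, and be linear between consecutive points of
the sequence $\delta_2>\phi_2>\delta_3>\cdots$.

\begin{lemma}\label{lem:low}
For $0\le\theta\le\delta_2$ we have $D(\theta)\le\kappa(\theta)\,\Lambda\,\Xi$,
where $\Lambda=\dfrac{B}{(B+1)(B+2)}$.
\end{lemma}

\begin{proof}
The function $N$ is convex and $H$ is affine on each $[\delta_{k+1},\delta_k]$,
so $D$ is convex on each of these intervals. It is therefore enough to check the
points $0$, $\phi_k$ and $\delta_k$ for $k\ge2$. Write $y_k=B/k$ and
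$\lambda_k=r'(y_k)=k/(k+B)$. For the value of $\theta$ under consideration, let
$I=\{\tau\in W:\rho_\tau>\theta\}$, so that
$N(\theta)=\sum_{\tau\in I}(\rho_\tau-\theta)$. Each simulated policy
satisfies~\eqref{eq:window}, so
\begin{equation}\label{eq:total}
\sum_{\tau\in W}u_\tau(z)\le S\qquad\text{for all }z.
\end{equation}

\emph{The point $\theta=0$.} Since $\nu$ is a probability measure,
\eqref{eq:total} gives $N(0)\le S$. Also $H(0)=B$, so $D(0)\le0$.

\emph{The points $\theta=\phi_k$.} Use $u_\tau(z)\le z$ for $z\le y_k$,
and~\eqref{eq:total} for $z>y_k$. By~\eqref{eq:nu} this gives
$\sum_{\tau\in I}\rho_\tau\le|I|\phi_k+\lambda_kS$, that is,
$N(\phi_k)\le\lambda_kS$. Also $H(\phi_k)=k\,r(y_k)-k\phi_k=B\lambda_k$, so
$D(\phi_k)\le0$.

\emph{The points $\theta=\delta_k$.} Let $\chi=H(\delta_k)/B$. We have
\[
H(\delta_k)=k\big(r(y_k)-\delta_k\big)=(k-1)\big(r(y_{k-1})-\delta_k\big),
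\]
so $r(y)=\delta_k+\chi y$ at both $y=y_k$ and $y=y_{k-1}$. Hence $\chi$ is the
average of $r'$ over $[y_k,y_{k-1}]$. Put $\ell_+=\lambda_k-\chi$ and
$\ell_-=\chi-\lambda_{k-1}$. Since $r'$ is decreasing and convex,
$0<\ell_-\le\ell_+$. Moreover,
\begin{equation}\label{eq:ell}
\delta_k-\phi_k=y_k\ell_+,\qquad
\phi_{k-1}-\delta_k=y_{k-1}\ell_-,\qquad
\ell_++\ell_-=\nu\big((y_k,y_{k-1}]\big)=\frac{B}{(B+k-1)(B+k)}\le\Lambda.
\end{equation}

Call a slot $\tau\in W$ \emph{large} if $\ell_-(B-x_\tau)\le\ell_+x_\tau$, and
\emph{small} otherwise. The first slot $s$ is large. Cut $W$ into segments, each
consisting of one large slot and the small slots that follow it. Consider a
segment $Q$. Let $j=|I\cap Q|$, and let $P$ be the total arrival in its small
slots. By~\eqref{eq:window}, $\sum_{\tau\in Q}u_\tau(z)\le B+P$ for all $z$. We
claim that
\begin{equation}\label{eq:segment}
\sum_{\tau\in I\cap Q}\Big(\int_0^{y_{k-1}}u_\tau(z)\,\nu(dz)-\delta_k\Big)
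\le\ell_-B+(\ell_++\ell_-)P.
\end{equation}
If $j\le k-1$, then $u_\tau(z)\le z$ and~\eqref{eq:ell} bound the left side by
$j(\phi_{k-1}-\delta_k)\le\ell_-B$. If $j\ge k$, use $u_\tau(z)\le z$ on
$[0,y_k]$ and the bound $B+P$ on $(y_k,y_{k-1}]$. The left side is then at most
\[
j(\phi_k-\delta_k)+(\ell_++\ell_-)(B+P)\le-\ell_+B+(\ell_++\ell_-)(B+P).
\]
This proves~\eqref{eq:segment}.

By~\eqref{eq:total}, the values $z>y_{k-1}$ contribute at most $\lambda_{k-1}S$
to $N(\delta_k)$. Adding~\eqref{eq:segment} over the segments,
\begin{align*}
N(\delta_k)&\le\lambda_{k-1}S+\sum_{\tau\text{ large}}\ell_-B
+\sum_{\tau\text{ small}}(\ell_++\ell_-)x_\tau\\
&=\chi S+\sum_{\tau\in W}\min\{\ell_+x_\tau,\ \ell_-(B-x_\tau)\}.
\end{align*}
Averaging the two terms of the minimum with weights $1-x/B$ and $x/B$ shows that
\[
\min\{\ell_+x,\ell_-(B-x)\}\le(\ell_++\ell_-)\,x(B-x)/B.
\]
Since $\ell_-\le\ell_+$, the minimum is also at most $(\ell_++\ell_-)(B-x)/2$.
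Hence it is at most $\Lambda\,\xi(x)$, and
$D(\delta_k)=N(\delta_k)-\chi S\le\Lambda\,\Xi$.
\end{proof}

For the range above $\delta_2$, let
\[
w_0=1+\frac B2,\qquad \omega=\frac{1+3B/4}{1+B/2}\in\Big(1,\frac32\Big).
\]

\begin{lemma}\label{lem:high}
We have
\[
\int_{(\delta_2,\infty)}D\,d\sigma\le
-\frac{AB}{4w_0^2\omega^2}\big[(2\alpha-1)\omega^{2\alpha}+1\big]\,\Xi.
\]
\end{lemma}

\begin{proof}
For $\tau>s$ we have $b_\tau(z)\le(B-z)^++x_\tau$, because the previous slot
started with at most $B$. The same holds for $\tau=s$, because $x_s=B$. Therefore
\[
u_\tau(z)\le\min\{z,(B-z)^++x_\tau\}=\min\{2z,B+x_\tau\}-\min\{z,B\}.
\]
Integrating gives $\rho_\tau\le\bar\rho(x_\tau)$, where
$\bar\rho(x)=2r\big(\frac{B+x}2\big)-r(B)$. Note that $\bar\rho(0)=\delta_2$ and
$\bar\rho(B)=\delta_1$. Define
\[
F(x)=\int_{(\delta_2,\infty)}(\bar\rho(x)-\theta)^+\,\sigma(d\theta),
\qquad 0\le x\le B.
\]
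For $\theta>\delta_2$ we have $H(\theta)=(\delta_1-\theta)^+$. Hence
\begin{equation}\label{eq:deficit}
\int_{(\delta_2,\infty)}D\,d\sigma\le-\sum_{\tau\in W}\Delta(x_\tau),\qquad
\Delta(x)=\frac xB\,F(B)-F(x).
\end{equation}

Write $w=w_0+x/2$, so that $\bar\rho(x)-\delta_2=2\ln(w/w_0)$. Then
\[
F(x)=\frac A\alpha\Big[\Big(\frac w{w_0}\Big)^{2\alpha}-1\Big]-2A\ln\frac w{w_0},
\qquad
F''(x)=\frac A{2w^2}\Big[(2\alpha-1)\Big(\frac w{w_0}\Big)^{2\alpha}+1\Big].
\]
Since $\frac12\le\alpha\le1$, the function $F''$ is positive, decreasing and
convex. As $F(0)=0$,
\[
\Delta(x)=\int_0^B\frac{\min\{x,y\}\,(B-\max\{x,y\})}{B}\,F''(y)\,dy.
\]
The triangular kernel has mass $x(B-x)/2$ and mean $(x+B)/3$. For $x\le B/2$ the
mean is at most $B/2$, so Jensen's inequality gives
\[
\Delta(x)\ge\frac{x(B-x)}2F''(B/2)=\frac B2F''(B/2)\,\xi(x).
\]
The inequality $\Delta\ge\frac B2F''(B/2)\,\xi$ extends to $[B/2,B]$, since there
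$\Delta$ is concave, $\xi$ is affine, and both vanish at $B$. Substitute it
in~\eqref{eq:deficit}, and note that $w=\omega w_0$ at $x=B/2$.
\end{proof}

We now combine the two lemmas. Since $B+2=2w_0$ and $B+1=(2\omega-1)w_0$, we have
$\Lambda=B/(2w_0^2(2\omega-1))$. Thus~\eqref{eq:goal} follows once we show that
\begin{equation}\label{eq:final}
\frac1A\int_{[0,\delta_2]}\kappa\,d\sigma\le
\frac{(2\omega-1)\big[(2\alpha-1)\omega^{2\alpha}+1\big]}{2\omega^2}.
\end{equation}

\emph{The policy $\g^+$.} Here $\alpha=1$. The left side of~\eqref{eq:final} is
at most $1$. Since $\omega^2+1\ge2\omega$, the right side is at least
$(2\omega-1)/\omega\ge1$.

\emph{The policy $\g^\times$.} Here the atom of $\sigma$ lies at $0$, where
$\kappa$ vanishes. Each linear piece of $\kappa$ lies in an interval
$[\phi_k,\phi_{k-1}]$ with $k\ge2$. By~\eqref{eq:nu}, its length is therefore at
most $\int_{B/k}^{B/(k-1)}dz/z\le\ln2$. On such a piece $\kappa$ runs linearly
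between $0$ and $1$, and $\sigma$ has density proportional to
$e^{\alpha\theta}$. So the $\sigma$-average of $\kappa$ over the piece is the
mean of a density on $[0,1]$ proportional to $e^{cv}$, where $|c|\le\ln2$. This
mean is at most $\frac12$ if $c\le0$. For $c>0$, the inequality
$\coth y\le1/y+y/3$ shows that it is
\[
\frac12+\frac12\coth\frac c2-\frac1c\le\frac12+\frac c{12}<0.56.
\]
Hence the left side of~\eqref{eq:final} is at most $0.56$. Since
$\alpha>\frac35$ and $\omega>1$, the right side is at least
\[
\frac{(2\omega-1)(1+\omega/5)}{2\omega^2}
=\frac15+\frac9{10\omega}-\frac1{2\omega^2}.
\]
This is concave in $1/\omega$, and equals $\frac35$ at $\omega=1$ and
$\frac{26}{45}$ at $\omega=\frac32$. It therefore exceeds $0.57$.

This proves~\eqref{eq:goal}, so both policies are admissible. By construction
$r(g_t^\times)=\alpha(B)\rho_t$ and $r(g_t^+)\ge\rho_t-G(B)$, and the two
guarantees follow from~\eqref{eq:offline}.

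Finally, suppose that a policy has one of the asymptotic guarantees in the
theorem. Rates are bounded, so Fatou's lemma gives
$\Theta\ge\alpha\Theta^{\off}$, respectively $\Theta\ge\Theta^{\off}-G$, for
every arrival process. Proposition~\ref{prop:converse} then gives
$\alpha\le\alpha(B)$, respectively $G\ge G(B)$. \qed

\subsection{Stationary Energy Arrivals: Proof of Theorem~\ref{thm:universal}}

We construct a countable family of policies that comes arbitrarily close to
$\Theta$ for every stationary process, and then a policy that competes with each
member of the family.

A \emph{block policy} is specified by an integer $M$ and functions
$f_1,\ldots,f_M$, where $f_i$ is a polynomial in $i$ variables with rational
coefficients, truncated to take values in $[0,B]$. In slot $t=lM+i$, with
$1\le i\le M$, it spends
\[
\min\{f_i(E_{lM+1},\ldots,E_{lM+i}),\ b_t\}.
\]
Block policies are admissible, and there are countably many of them.

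Fix a stationary process, an admissible policy $\g$, and $\epsilon>0$. Choose
$M\ge B/\epsilon$ with $\T_M(\g)\ge\liminf_n\T_n(\g)-\epsilon$. Polynomials with
rational coefficients are dense in $L^1$ of any Borel probability measure on a
cube. So we can choose the $f_i$ with $\E|f_i-g_i|\le\epsilon$, both functions
being evaluated at $(E_1,\ldots,E_i)$. In any block, the allocation
$a_i=g_i(E_{lM+1},\ldots,E_{lM+i})$ is feasible from a full battery.
By~\eqref{eq:greedy-rate} and stationarity, the block policy earns at least
$M\T_M(\g)-M\epsilon-B$ per block in expectation. Its long-term throughput is
therefore at least $\liminf_n\T_n(\g)-3\epsilon$. Hence
\begin{equation}\label{eq:dense}
\sup_{\g\text{ block policy}}\ \liminf_{n\to\infty}\T_n(\g)=\Theta
\qquad\text{for every stationary process.}
\end{equation}

Let $\g^1=\g^\times$ and $\g^2=\g^+$, and let $\g^3,\g^4,\ldots$ enumerate the
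block policies. The transmitter simulates each of them with its own virtual
battery. We use the following form of the exponential weights
bound~\cite[Theorem~2.2]{CBL}. Suppose that $m$ experts receive arbitrary gains
in $[0,1]$ in each of $m$ rounds. In each round, weight each expert in
proportion to $e^{\eta X}$, where $X$ is its total gain in the earlier rounds
and $\eta=\sqrt{8\ln m/m}$. Then the sum over the rounds of the weighted average
gain is within $\sqrt{(m/2)\ln m}$ of the total gain of the best expert.

Divide time into phases $m=1,2,\ldots$, where phase $m$ consists of $m$ rounds of
$m$ slots each. In phase $m$ the experts are $\g^1,\ldots,\g^m$. The gain of an
expert in a round is its total rate in that round divided by $m\,r(B)$. In a
round with weights $p_1,\ldots,p_m$, the policy $\g^\circ$ spends
\[
g_t^\circ=\min\{h_t,b_t\},\qquad h_t=\sum_{j=1}^m p_j\,g_t^j.
\]
This policy is online and admissible. The weights are constant during the round,
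so by~\eqref{eq:window} the allocation $h$ is feasible over the round from a
full battery. Apply~\eqref{eq:greedy-rate} with $a=h$, and use the concavity of
$r$. In each round, $\g^\circ$ earns at least the weighted average of the
experts' total rates, minus $B$. Over phase $m$ it therefore falls behind each of
$\g^1,\ldots,\g^m$ by at most
\[
m\,r(B)\sqrt{(m/2)\ln m}+mB=o(m^2).
\]

Phase $m$ has $m^2$ slots. For fixed $j$, the phases before the $j$th and the
unfinished phase at time $n$ together contain $o(n)$ slots. Hence
\[
R_n(\g^\circ)\ge R_n(\g^j)-\epsilon_{n,j}
\]
on every sequence, where $\epsilon_{n,j}$ depends only on $n$, $j$ and $B$, and
tends to $0$ as $n\to\infty$. The cases $j=1,2$ and Theorem~\ref{thm:main} give
the first claim. Taking expectations and using~\eqref{eq:dense} gives the
second. \qed

\section{Conclusion}

We determined, for every battery size, the best multiplicative and additive
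guarantees that online power control can offer against the offline optimum under
arbitrary energy arrivals. Both are attained by explicit policies that average
the behavior of the constant-power policies, and in both cases full recharges
are the worst arrivals. In the long run these guarantees are compatible with
exact optimality on every stationary process.

Two questions remain open here. The processes of
Proposition~\ref{prop:converse} have memory, and we do not know the infimum of
$\Theta/\Theta^{\off}$ over i.i.d.\ arrivals. Theorem~\ref{thm:iid} shows only
that it is at least $\beta^\star$. It would also be useful to have a practical
policy with the properties of $\g^\circ$ and a good rate of convergence on
i.i.d.\ or Markov arrivals.

\appendices

\section{Evaluating the Constants: Proof of Proposition~\ref{prop:constants}}
\label{app:constants}

For $0<\alpha<1$, integration by parts and the substitution $u=y/(1+y)$ give
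\[
J(\alpha)\triangleq\int_0^\infty\frac{e^{\alpha\phi(y)}-1}{y^2}\,dy
=\alpha\int_0^1(1-u)^{-\alpha}e^{-\alpha u}\,du
=\alpha e^{-\alpha}\sum_{j=0}^\infty\frac{\alpha^j}{j!\,(j+1-\alpha)}.
\]
The function $J$ increases continuously from $0$ to $\infty$, so $\alpha^\star$
is well defined. At $\alpha=\frac35$ the series is
$2.5+0.42857+0.075+0.01059+0.00123+\cdots<3.02$, and the factor in front of it is
less than $0.33$. Hence $J(\frac35)<1$ and $\alpha^\star>\frac35$. Evaluating the
series more closely gives $\alpha^\star=0.6022\ldots$.

Apply Jensen's inequality to the integral in~\eqref{eq:delta} for an upper bound,
and use $\delta_k>\phi(B/v)$ for $v\in[k,k+1]$ for a lower bound. With $y=B/v$
this gives
\[
\int_0^B\frac{e^{\alpha\phi(y)}-1}{y^2}\,dy
\le\frac1B\sum_{k=1}^\infty\big(e^{\alpha\delta_k}-1\big)<J(\alpha).
\]
The right inequality shows that $\alpha(B)>\alpha^\star$. For fixed
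$\alpha\in(\alpha^\star,1)$, the left side exceeds $1$ when $B$ is large, so
$\alpha(B)\to\alpha^\star$.

For the gap, use $(e^{\delta-G}-1)^+\le e^{-G}(e^\delta-1)$
in~\eqref{eq:constants}, and apply Jensen's inequality to the terms $k\ge2$. Then
integrate by parts and use $e^{\phi(y)}\le1+y$:
\[
e^{G(B)}\le1+\int_0^B\frac{e^{\phi(y)}-1}{y^2}\,dy
\le1+\int_0^B\frac{e^{\phi(y)}}{(1+y)^2}\,dy\le1+\ln(1+B).
\]

It remains to find the asymptotics. We have
$e^{\phi(y)}=(1+y)e^{-1}e^{1/(1+y)}$, and $1\le e^v\le1+(e-1)v$ on $[0,1]$. Hence
$y/e\le e^{\phi(y)}\le y/e+1$. With $M=Be^{-G-1}$, \eqref{eq:delta} gives
\[
\sum_{k\ge1}\Big(\frac Mk-1\Big)^+\le\sum_{k\ge1}\big(e^{\delta_k-G}-1\big)^+
\le(1+B)e^{-G}+\sum_{k\ge1}\Big(\frac Mk-1+e^{-G}\Big)^+.
\]
Take $G=\ln\ln B-1+c$ with $c$ a fixed real number, so that $M=e^{-c}B/\ln B$.
As $B\to\infty$, both bounds are $M\ln M+O(M)=(e^{-c}+o(1))B$. For large $B$ the
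middle sum is thus above $B$ if $c<0$ and below $B$ if $c>0$. This proves
$G(B)=\ln\ln B-1+o(1)$. \qed

\section{Upper Bound on the Online Throughput: Proof of Proposition~\ref{prop:converse}}
\label{app:converse}

We choose the time between recharges so that the plan of
Section~\ref{sec:full} is essentially the best online response. Let
$a_k^\star=e^{\alpha(B)\delta_k}-1$ for the first claim, and
$a_k^\star=(e^{\delta_k-G(B)}-1)^+$ for the second. In both cases the sequence is
non-increasing and sums to $B$. Fix $K\ge1$, and let
$\epsilon_K=\sum_{k>K}a_k^\star$. Let $L$ take values in $\{1,\ldots,K\}$ with
\[
\Pr(L\ge k)=\pi_k\triangleq\frac{1+a_k^\star}{1+a_1^\star},\qquad 1\le k\le K.
\]
Take the stationary renewal process whose inter-arrival times are distributed as
$L$. Let $E_t=B$ at its renewals and $E_t=0$ otherwise. This process is a
function of a stationary irreducible finite Markov chain, so it is ergodic. Each
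slot is a renewal with probability $1/\E L$, where $\E L=\sum_{k\le K}\pi_k$. The
slots before the first renewal, and those in an epoch cut off by the horizon,
change the total rate by $O(K\,r(B))$ and do not affect the limits below.

An offline transmitter can earn $L\,r(B/L)=\sum_{k\le L}\delta_k$ in an epoch of
length $L$. Hence
\begin{equation}\label{eq:conv-off}
\Theta^{\off}\ge\frac1{\E L}\sum_{k=1}^K\pi_k\delta_k.
\end{equation}

Now fix an admissible policy, and condition on the arrivals up to a renewal. The
length of the epoch that begins there is independent of this past. Let $a_k$ be
what the policy spends in the $k$th slot of the epoch if the epoch lasts that
long. The numbers $a_k$ are determined by the past, and $\sum_{k\le K}a_k\le B$.
By concavity, and because $\pi_kr'(a_k^\star)=1/(1+a_1^\star)$ for every
$k\le K$, the expected total rate in the epoch satisfies
\[
\sum_{k=1}^K\pi_kr(a_k)
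\le\sum_{k=1}^K\pi_kr(a_k^\star)+\frac1{1+a_1^\star}\sum_{k=1}^K(a_k-a_k^\star)
\le\sum_{k=1}^K\pi_kr(a_k^\star)+\epsilon_K.
\]
Summing over the slots at which an epoch may begin,
\begin{equation}\label{eq:conv-on}
\Theta\le\frac1{\E L}\Big(\sum_{k=1}^K\pi_kr(a_k^\star)+\epsilon_K\Big).
\end{equation}

For the first claim, $r(a_k^\star)=\alpha(B)\delta_k$ and
$\sum_k\pi_k\delta_k\ge\delta_1$. So~\eqref{eq:conv-off} and~\eqref{eq:conv-on}
give $\Theta\le(\alpha(B)+\epsilon_K/\delta_1)\Theta^{\off}$, and
$\epsilon_K\to0$ as $K\to\infty$. For the second claim, let $K$ be the last index
with $\delta_K>G(B)$. Then $\epsilon_K=0$ and $r(a_k^\star)=\delta_k-G(B)$ for
$k\le K$, so $\Theta\le\Theta^{\off}-G(B)$. \qed

\section{Sharp Constants for i.i.d.\ Arrivals: Proof of Theorem~\ref{thm:iid}}
\label{app:iid}

The equality in~\eqref{eq:iid} is Theorem~\ref{thm:universal}. Let $p=\mu/B$, and
suppose first that $p<1$. We use two published results. For i.i.d.\ arrivals
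equal to $B$ with probability $p$ and to $0$ otherwise, the optimal online
throughput is~\cite[Appendix~C]{SO}
\begin{equation}\label{eq:bernoulli}
\Theta_p=\max\Big\{\sum_{k\ge1}p(1-p)^{k-1}r(a_k):\ a_k\ge0,\
\sum_{k\ge1}a_k\le B\Big\}.
\end{equation}
Moreover, the maximin optimal policy achieves at least $\Theta_p$ for all
i.i.d.\ arrivals in $[0,B]$ with mean $pB$~\cite[Theorem~1]{YangChen}.

Let $f(v)=(e^{T-v}-1)^+$ for $v\ge0$. Then
\[
\int_0^\infty f(v)\,dv=\mu,\qquad
V\triangleq\int_0^\infty e^{-v}r(f(v))\,dv=T-1+e^{-T}.
\]
Put $v_k=-k\ln(1-p)$, so that $e^{-v}\,dv$ gives mass $p(1-p)^{k-1}$ to
$[v_{k-1},v_k]$. Let $a_k$ be the average of $f$ over this interval with respect
to that measure. Since $e^{-v}\le(1-p)^{k-1}$ there, we have
$a_k\le\frac1p\int_{v_{k-1}}^{v_k}f(v)\,dv$, and so $\sum_ka_k\le B$. Jensen's
inequality on each interval now gives $\Theta\ge\Theta_p\ge V$. If $p=1$, then
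$\Theta=r(\mu)$, which is at least $V$ by Jensen's inequality.

To see that the bound is tight, fix $\mu$ and let $p\to0$ with $B=\mu/p$. Define
$c(v)=\max_{a\ge0}\{e^{-v}r(a)-e^{-T}a\}$. The maximum is attained at $a=f(v)$,
so $c$ is continuous and vanishes for $v\ge T$. In~\eqref{eq:bernoulli} we have
$\sum_kpa_k\le\mu$ and $(1-p)^{k-1}\le e^{-p(k-1)}$. Therefore
\[
\Theta_p\le e^{-T}\mu+\sum_{k\ge1}p\,c\big(p(k-1)\big)
\longrightarrow e^{-T}\mu+\int_0^Tc(v)\,dv=V.
\]

It remains to compare $V$ with $r(\mu)=\ln(e^T-T)$. The difference is
\[
r(\mu)-V=1-e^{-T}+\ln(1-Te^{-T}),
\]
which is less than $1$ and tends to $1$ as $T\to\infty$. The infimum of the ratio
is $\beta^\star$ by definition. To locate it, take $1-1/e<\beta<1$ and let
$q(T)=T-1+e^{-T}-\beta\ln(e^T-T)$. Then $q(0)=0$ and
\[
q'(T)=(1-e^{-T})\Big(1-\frac\beta{1-Te^{-T}}\Big).
\]
So $q$ increases, then decreases, then increases. It is non-negative everywhere
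if and only if it is non-negative at the root $T_1>1$ of $Te^{-T}=1-\beta$, where
\[
q(T_1)=(1-\beta)T_1-1+e^{-T_1}-\beta\ln\beta.
\]
For $\beta=0.6618$ we find $T_1\approx1.4681$ and
$q(T_1)\approx5.5\cdot10^{-5}$. For $\beta=0.6619$ we find $T_1\approx1.4690$ and
$q(T_1)\approx-5.0\cdot10^{-5}$. Hence $0.6618\le\beta^\star<0.6619$. \qed

\end{document}
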